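\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Eadm}{E_{\rm ADM}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\LARGE Nonperturbative consistency of Ho\v{r}ava gravity without extra modes
and equivalence of its phase space to that of general relativity\par}
\vspace*{1cm}

{\bf Abstract}
\end{center}
\begin{quotation}{\small
We study the nonprojectable Ho\v{r}ava theory at $\lambda=1/3$ with the potential
$-R-\alpha a_ia^i+wC_{ij}C^{ij}$, $w\geq0$, which includes the IR effective action.
We consider asymptotically flat data of arbitrary size and without symmetries. For
$-14/9\leq\alpha<2$ we prove that the equations for the Lagrange multipliers are
uniquely solvable on the whole constraint surface, that the constraints fix the lapse
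and the conformal factor uniquely, and that the energy is positive except at Minkowski
space. Each of these properties fails for every other value of $\alpha$. Within this
range, the constraints can be solved for all the free data of maximally sliced general
relativity if and only if $\alpha>-(14+32\sqrt{10})/81$. The two theories then have the
same reduced phase space at the full nonlinear level, and we give an exact relation
between their Hamiltonians.}
\end{quotation}

\section{Introduction}

Ho\v{r}ava theory \cite{Horava} seeks a renormalizable description of gravity by
keeping only the diffeomorphisms that preserve a given foliation. Its nonprojectable
version contains the terms built from $a_i=\partial_i\ln N$ introduced by Blas,
Pujol\`as and Sibiryakov \cite{BPS}, and generically it propagates a scalar mode that
general relativity (GR) does not have. Bellor\'{\i}n, Restuccia and Sotomayor
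\cite{BRS} found that at the value $\lambda=1/3$ of the kinetic coupling two additional
second-class constraints remove this mode. They worked out explicitly the model
\begin{equation}
 \mathcal V=-R-\alpha a_ia^i+wC_{ij}C^{ij},
 \label{model}
\end{equation}
where $C^{ij}$ is the Cotton tensor. They showed that its energy is nonnegative for
$w\ge 0$ and $-2/3<\alpha\le0$, and that for $w=0$ it agrees with GR at linear order.

The counting of modes depends on the unique solvability of two coupled elliptic
equations for the Lagrange multipliers. In Ref.~\cite{BRS} solvability is inferred from
their highest-order terms, and the same criterion led to the condition $\alpha<2$ in
Ref.~\cite{BRsol}. Ellipticity, however, does not exclude zero modes. The equations were
solved in Ref.~\cite{BRquant} for a general $z=3$ potential, but at linear order around
Minkowski space. The constraints pose a similar problem. The nonperturbative results of
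Refs.~\cite{BRS,BRSlapse} determine $N$ for a given metric, whereas at $\lambda=1/3$
the lapse and one mode of the metric must be found together. As for the energy,
Garfinkle and Jacobson \cite{GJ} proved its positivity on maximal slices of the IR
theory for $0\le\alpha\le2$.

In GR the corresponding questions are settled by the conformal method of Lichnerowicz
and York \cite{York,Cantor}. \'O Murchadha, Soo and Yu \cite{OSY} observed that a
square-Cotton term preserves the form of the Lichnerowicz equation, and Pires
\cite{Pires} applied the method to the $\lambda R$ model. In those cases the lapse does
not enter the equation for the conformal factor. When it does, solutions may branch at
large amplitude, as happens in the extended thin sandwich system \cite{PY,BOP}.

Here we solve the coupled problem for the model (\ref{model}), with any $w\ge0$. The
main step is a change of variables that absorbs the term $a_ia^i$ and turns the two
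scalar constraints into a semilinear system with power nonlinearities. We have three
main results, which concern smooth asymptotically flat vacuum data of any size.
\emph{For
\begin{equation}
 -\frac{14}{9}\le\alpha<2
 \label{window}
\end{equation}
Dirac's algorithm closes with unique multipliers at every point of the constraint
surface, the lapse and the conformal factor are uniquely determined, and the energy is
positive except at Minkowski space. For any other $\alpha$ each of these three
properties fails. Within the range (\ref{window}), the reduced phase space is the whole
reduced phase space of maximally sliced GR if and only if}
\begin{equation}
 \alpha>\alpha_*\equiv-\frac{14+32\sqrt{10}}{81}\approx-1.422 .
 \label{astar}
\end{equation}
The positive statements hold for any spatial topology with one end, and the
counterexamples are given on $\mathbb R^3$. For the sign of the energy, the new parts
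are the interval $-14/9\le\alpha\le-2/3$ and the sharpness of the range.

\section{Hamiltonian analysis of the model}

\subsection{The constraints}

The spatial manifold $\Sigma$ is connected, oriented and without boundary, and outside
a compact set it is diffeomorphic to the exterior of a ball in $\mathbb R^3$. We fix
$1/2<\tau<1$. All fields are smooth, $N>0$, and
\begin{equation}
 g_{ij}-\delta_{ij}=O(r^{-\tau}),\qquad N-1=O(r^{-\tau}),\qquad
 \pi^{ij}=O(r^{-\tau-1}),
\end{equation}
where each derivative improves the decay by one power of $r$. This includes the usual
$1/r$ conditions.

At $\lambda=1/3$ the Hamiltonian is \cite{BRS}
\begin{equation}
 H=\int d^3x\left(\frac{N}{\sqrt g}\pi^{ij}\pi_{ij}+\sqrt gN\mathcal V
 +N_i\mathcal H^i+\sigma P_N+\mu\pi\right)+\Eadm ,
\end{equation}
where $P_N$ is the momentum of $N$, $\pi=g_{ij}\pi^{ij}$,
$\mathcal H^i=-2\nabla_j\pi^{ij}+P_N\partial^iN$ and
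$\Eadm=\oint d\Sigma_i(\partial_jg_{ij}-\partial_ig_{jj})$. The primary constraints are
$\mathcal H^i=P_N=\pi=0$. Preserving the last two gives $\mathcal H=\mathcal C=0$,
which we normalize as scalars:
\begin{align}
 \mathcal H&=\varrho-(R+\alpha a_ia^i)+2\alpha\frac{\nabla^2N}{N},\qquad
 \varrho\equiv\frac{\pi^{ij}\pi_{ij}}{g}+wC_{ij}C^{ij}\ge0,
 \label{Hc}\\
 \mathcal C&=\frac32\varrho+\frac12(R+\alpha a_ia^i)-2\frac{\nabla^2N}{N}.
 \label{Cc}
\end{align}
We call $\Gamma$ the set of triples $(g_{ij},\pi^{ij},N)$ that satisfy all the
constraints. On $\Gamma$ the value of the Hamiltonian is \cite{BRS}
\begin{equation}
 E=\Eadm-2\alpha\Phi_N,\qquad \Phi_f\equiv\oint d\Sigma_i\,\partial_if .
\end{equation}

The terms with $\sigma$ and $\mu$ generate the variations
\begin{equation}
 \delta N=\sigma,\qquad\delta g_{ij}=\mu g_{ij},\qquad\delta\pi^{ij}=-\mu\pi^{ij}.
 \label{variations}
\end{equation}
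Hence the preservation of $\mathcal H$ and $\mathcal C$ requires
\begin{equation}
 (\delta\mathcal H,\delta\mathcal C)=(J_1,J_2),
 \label{multipliers}
\end{equation}
where the left side is the linearization along (\ref{variations}). The sources
$J_{1,2}=O(r^{-\tau-2})$ come from the rest of the Hamiltonian and do not contain
$\sigma$ or $\mu$. Since $P_N$ and $\pi$ commute among themselves, the operator in
(\ref{multipliers}) is the block of the Dirac matrix that decides whether the four
scalar constraints are of second class.

We shall determine when the following properties hold at every point of $\Gamma$.
\begin{enumerate}
\item[(A)] For all sources $J_{1,2}=O(r^{-\tau-2})$, Eq.~(\ref{multipliers}) has exactly
one solution $\sigma,\mu=O(r^{-\tau})$.
\item[(B)] No other point of $\Gamma$ has the form $(f^4g_{ij},f^{-4}\pi^{ij},N')$.
\item[(C)] $E\ge0$, and $E=0$ only if $(\Sigma,g)$ is Euclidean space, $\pi^{ij}=0$ and
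$N=1$.
\end{enumerate}

Besides the maximum principle, the Harnack inequality and interior elliptic estimates
\cite{GT}, we use two standard facts about asymptotically flat metrics. First, for
$0\le c=O(r^{-2-\tau})$ the operator $\nabla^2-c$ is an isomorphism between the weighted
H\"older spaces $C^{k+2,\theta}_{-\tau}$ and $C^{k,\theta}_{-\tau-2}$ \cite{LP}. Second,
a metric with nonnegative integrable scalar curvature has $\Eadm\ge0$, with equality
only for Euclidean space \cite{LP,SY,Witten}.

\subsection{Conformal form of the constraints}

Let $\alpha\ne2$ and define
\begin{equation}
 s=\sqrt{1-\alpha/2},\qquad p=\frac4s-3,\qquad q=\frac4s+3,\qquad
 \kappa=pq=\frac{14+9\alpha}{2-\alpha}.
\end{equation}
These constants satisfy
\begin{equation}
 q-p=6,\qquad (p+q)^2=4(\kappa+9),\qquad (1+s)p-(1-s)q=2 .
 \label{ids}
\end{equation}
The range (\ref{window}) is the range $\kappa\ge0$, and in it $s$ is real and $p\ge0$.
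For $\alpha>2$ the constant $s$ is imaginary.

We write $g_{ij}=\varphi^4\hat g_{ij}$ and $\pi^{ij}=\varphi^{-4}\sqrt{\hat g}A^{ij}$,
with $\varphi-1=O(r^{-\tau})$. The primary constraints say that $A^{ij}$ is transverse
and traceless (TT) with respect to $\hat g$. The two terms of $\varrho$ have the same
conformal weight \cite{OSY},
\begin{equation}
 \varrho=\varphi^{-12}\rho,\qquad \rho\equiv A_{ij}A^{ij}+w\hat C_{ij}\hat C^{ij}
 =O(r^{-2\tau-2}).
\end{equation}
We now replace $\varphi$ and $N$ by
\begin{equation}
 X=\varphi N^{(1+s)/2},\qquad Y=\varphi N^{(1-s)/2},\qquad\text{so that}\qquad
 \varphi^8=X^{1-p}Y^{1+q}.
 \label{XY}
\end{equation}
Let $L=-8\nabla^2+R$. The exponents $k=(1\pm s)/2$ solve $8k(1-k)=\alpha$, so
$N^{-k}LN^k=R+\alpha a_ia^i-8k\nabla^2N/N$. Using
$\hat L(\varphi f)=\varphi^5Lf$ and setting $U\equiv\rho\varphi^{-8}$, we obtain the
identities
\begin{equation}
 \frac{\hat LX}{X}+qU=\varphi^4\left(2\mathcal C+\frac{\mathcal H+2\mathcal C}{s}\right),
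 \qquad
 \frac{\hat LY}{Y}-pU=\varphi^4\left(2\mathcal C-\frac{\mathcal H+2\mathcal C}{s}\right).
 \label{offshell}
\end{equation}

Suppose that $\alpha$ is in the range (\ref{window}). By the second identity, at any
point of $\Gamma$ the metric $Y^4\hat g$ has nonnegative scalar curvature. Its operator
$L$ therefore has a positive zero mode that tends to one, and the conformal class of $g$
contains a scalar-flat metric. This metric is unique, since the ratio of two such
conformal factors is harmonic and tends to one. We choose it as $\hat g$. This defines a
map
\begin{equation}
 \Pi:\Gamma\to\mathcal Y,\qquad
 \mathcal Y\equiv\{(\hat g,A):\ \hat R=0,\ A\text{ is TT}\},
\end{equation}
into the set $\mathcal Y$ of York's free data for GR on maximal slices.

From now on $\hat g$ is scalar flat, $\Delta$ is its Laplacian, and gradients and
integrals refer to $\hat g$ unless we indicate otherwise. By (\ref{offshell}), the
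constraints $\mathcal H=\mathcal C=0$ are equivalent to
\begin{equation}
 8\Delta X=qUX,\qquad 8\Delta Y=-pUY,\qquad U=\rho X^{p-1}Y^{-q-1},
 \label{system}
\end{equation}
with $X,Y\to1$ at infinity. With $F=X^pY^{-q}$, this reads $-8\Delta X=\rho F_Y$,
$-8\Delta Y=\rho F_X$. For $\alpha=w=0$ we have $p=1$, $q=7$, and (\ref{system})
consists of the maximal slicing condition and the Lichnerowicz equation of GR. In the
whole range (\ref{window}) the maximum principle gives
\begin{equation}
 0<X\le1\le Y .
 \label{order}
\end{equation}

The variations (\ref{variations}) keep $\hat g$ and $A$ fixed. They change $\ln X$ and
$\ln Y$ by
\begin{equation}
 u=\frac\mu4+\frac{1+s}{2}\frac\sigma N,\qquad v=\frac\mu4+\frac{1-s}{2}\frac\sigma N,
 \qquad 2\mu=(1-p)u+(1+q)v .
 \label{uv}
\end{equation}
On $\Gamma$, the operator in (\ref{multipliers}) is therefore equal, up to invertible
matrix factors, to
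\begin{equation}
 \mathcal M(u,v)=\left(8\Delta u+16\nabla\ln X\cdot\nabla u+2qU\mu,\ \
 8\Delta v+16\nabla\ln Y\cdot\nabla v-2pU\mu\right).
 \label{M}
\end{equation}
In terms of $\xi=Xu$ and $\eta=Yv$ its components are given by
\begin{equation}
 X\mathcal M_1=8\Delta\xi+\rho(F_{XY}\xi+F_{YY}\eta),\qquad
 Y\mathcal M_2=8\Delta\eta+\rho(F_{XX}\xi+F_{XY}\eta).
 \label{Mxi}
\end{equation}

\section{Consistency for data of arbitrary size}
\label{sec:positive}

In this section $\alpha$ lies in the range (\ref{window}).

\subsection{The Lagrange multipliers and uniqueness}
\label{sec:unique}

The operator (\ref{Mxi}) is a compact perturbation of the Laplacian in the weighted
spaces, so it is Fredholm of index zero. For (A) we need only show that its kernel is
trivial. For (B) we must show that two positive solutions $(X,Y)$ and $(X',Y')$ of
(\ref{system}) coincide. We treat both questions together, using only the sign and the
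decay of $\rho$.

Consider first $p\ge1$, that is, $0\le\alpha<2$. An element of the kernel satisfies a
system of the form
\begin{equation}
 8\Delta u+B_1\cdot\nabla u=-2q\tilde U\mu,\qquad
 8\Delta v+B_2\cdot\nabla v=2p\tilde U\mu,\qquad\tilde U\ge0,
 \label{coop}
\end{equation}
with continuous coefficients. Given two solutions, we put $u=\ln(X'/X)$,
$v=\ln(Y'/Y)$ and define $\mu$ by the last equation of (\ref{uv}). Then
$U'=Ue^{-2\mu}$, and (\ref{coop}) holds with $B_1=8\nabla\ln(XX')$,
$B_2=8\nabla\ln(YY')$ and $\tilde U=U(1-e^{-2\mu})/2\mu$. In either case the functions
$\tilde u=(p-1)u$ and $\tilde v=(1+q)v$ obey
\begin{equation}
 \begin{aligned}
 8\Delta\tilde u+B_1\cdot\nabla\tilde u&=q(p-1)\tilde U(\tilde u-\tilde v),\\
 8\Delta\tilde v+B_2\cdot\nabla\tilde v&=p(1+q)\tilde U(\tilde v-\tilde u).
 \end{aligned}
\end{equation}
Suppose that $M=\sup\max(\tilde u,\tilde v)$ is positive. Then it is attained, say by
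$\tilde u$. With $c=q(p-1)\tilde U\ge0$ we have
\[
 (8\Delta+B_1\cdot\nabla-c)(\tilde u-M)=c\,(M-\tilde v)\ge0 .
\]
The strong maximum principle gives $\tilde u\equiv M$, which contradicts its decay. The
same argument applies to $\tilde v$ and to $(-\tilde u,-\tilde v)$. Thus
$\tilde u=\tilde v=0$, so $\mu=0$, and (\ref{coop}) gives $u=v=0$.

Now consider $0\le p<1$, that is, $-14/9\le\alpha<0$. An element of the kernel makes
the right sides of (\ref{Mxi}) vanish. So does the difference $\xi=X'-X$, $\eta=Y'-Y$
of two solutions, if the second derivatives of $F$ are averaged along the segment that
joins them. The mixed derivative cancels in the combination
\begin{equation}
 8\,\nabla\cdot(\xi\nabla\eta-\eta\nabla\xi)=\rho\left(F_{YY}\eta^2-F_{XX}\xi^2\right).
 \label{monotone}
\end{equation}
The left side integrates to zero because $\tau>1/2$. We have $F_{YY}>0$, and
$F_{XX}<0$ for $0<p<1$, so in this case $\rho\xi=\rho\eta=0$. For $p=0$ we get
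$\rho\eta=0$, and $F_{XX}=F_{XY}=0$. In both cases $\xi$ and $\eta$ are harmonic, hence
zero.

We conclude that \emph{for $-14/9\le\alpha<2$ properties (A) and (B) hold at every
point of $\Gamma$}. No further constraint appears anywhere on $\Gamma$, and $\Pi$ is
injective. The only independent data are the conformal class of the metric and a TT
tensor, which modulo spatial diffeomorphisms describe two physical modes.

\subsection{The energy}

We have $\Eadm(g)=\Eadm(\hat g)-8\Phi_\varphi$. From (\ref{XY}) and
$1-s^2=\alpha/2$ it follows that
\begin{equation}
 E=\Eadm(\hat g)-4(1-s)\Phi_X-4(1+s)\Phi_Y .
\end{equation}
Integration of (\ref{system}) gives $8\Phi_X=q\int UX$ and $8\Phi_Y=-p\int UY$. With the
last identity in (\ref{ids}) we arrive at
\begin{equation}
 E=\Eadm(\hat g)+\int U\left[X+\frac{(1+s)p}{2}\,(Y-X)\right].
 \label{energy}
\end{equation}
This formula holds for any solution of (\ref{system}) and any $\alpha\ne2$. In the range
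(\ref{window}) the bracket is positive by (\ref{order}), and $\Eadm(\hat g)\ge0$. If
$E=0$, then $\hat g$ is Euclidean and $\rho=0$, so $A=0$ and $X=Y=1$. Therefore
\emph{for $-14/9\le\alpha<2$ property (C) holds on all of $\Gamma$}. The idea of
applying the positive energy theorem to a metric rescaled by a power of $N$ is due to
Ref.~\cite{GJ}, where a different power is used.

\subsection{The reduced phase space}
\label{sec:exist}

We now solve (\ref{system}) for given $(\hat g,A)\in\mathcal Y$, assuming
$\alpha_*<\alpha<2$. We replace $\rho$ by $m\rho$ with $0\le m\le1$. The set of values of
$m$ that admit a positive solution contains $0$, and it is open by
Section~\ref{sec:unique} and the implicit function theorem. To show that it is closed we
need bounds independent of $m$. We denote by $C$ constants with this property.

It is enough to bound $\varphi$ from below. Indeed, then $U\le C\rho$, and the maximum
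principle gives $X\ge X_0$, where $X_0>0$ solves $8\Delta X_0=qC\rho X_0$ and tends to
one. By (\ref{order}), both right sides of (\ref{system}) are then bounded by a multiple
of $\rho$. This bounds $r^\tau|X-1|$ and $r^\tau|Y-1|$ in the end and $X,Y$ everywhere,
and interior estimates bound all the weighted derivatives. A sequence of solutions
therefore has a subsequence that converges to a positive solution with the required
decay.

For $p\ge1$, Eqs.~(\ref{XY}) and (\ref{order}) give $\varphi\ge1$. Let $0<p<1$. Since
$8\Delta X\le q\rho$, there is a fixed compact set $K$ outside which $X\ge1/2$, and hence
$\varphi^8\ge1/2$. Inside $K$ we use the relation $p\,\Delta X/X+q\,\Delta Y/Y=0$, which
does not contain the source. We multiply it by $\zeta^2$, where $\zeta$ is Lipschitz and
of compact support, and integrate by parts. In terms of $L^2$ norms the result is
\begin{equation}
 p\,\|\zeta\nabla\ln X-\nabla\zeta\|^2+q\,\|\zeta\nabla\ln Y-\nabla\zeta\|^2
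 =(p+q)\|\nabla\zeta\|^2 .
\end{equation}
The vector $8(\zeta\nabla\ln\varphi-\nabla\zeta)$ is the combination of the two vectors
on the left with coefficients $1-p$ and $1+q$, and
\begin{equation}
 \frac{(1-p)^2}{p}+\frac{(1+q)^2}{q}=(p+q)\left(1+\frac1\kappa\right).
 \label{CS}
\end{equation}
The Cauchy--Schwarz inequality thus gives
\begin{equation}
 \|\zeta\nabla\ln\varphi-\nabla\zeta\|\le\Lambda\|\nabla\zeta\|,\qquad
 \Lambda^2\equiv\frac{(\kappa+1)(\kappa+9)}{16\kappa}\ge1 .
\end{equation}
Taking the scalar product with $\nabla\zeta$ we get
\begin{equation}
 \int\nabla(\zeta^2)\cdot\nabla\ln\varphi\ \ge\ -2(\Lambda-1)\|\nabla\zeta\|^2 .
 \label{hardy}
\end{equation}

Let $\varphi_0=\varphi(x_0)$ be the minimum of $\varphi$. We may suppose that it is
small, so that $x_0\in K$. Let $\mathcal G$ be the decaying solution of
$-\Delta\mathcal G=4\pi\delta_{x_0}$. There are positive constants $t_0$ and $C_1$,
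independent of $x_0\in K$, such that $\mathcal G>2t_0$ on $K$ and
$\mathcal G(x)\le C_1/{\rm dist}(x,x_0)$. On each regular level surface of $\mathcal G$
the measure $|\nabla\mathcal G|\,dS/4\pi$ has total mass one. We call $\ell(t)$ the mean
of $\ln\varphi$ on $\{\mathcal G=t\}$ with this measure.

For a regular value $T>2t_0$ we choose $\zeta^2=f(\mathcal G)$, where $f$ is continuous,
vanishes for $t\le t_0$, equals $(t-t_0)^2/2t_0$ on $[t_0,2t_0]$, equals $t-3t_0/2$ on
$[2t_0,T]$, and is constant for $t\ge T$. The coarea formula and an integration by parts
give
\begin{equation}
 \|\nabla\zeta\|^2=\pi\int_{t_0}^T\frac{f'^2}{f}dt\le\pi\ln T+C,\qquad
 \int\nabla(\zeta^2)\cdot\nabla\ln\varphi
 =4\pi\ell(T)-\frac{4\pi}{t_0}\int_{t_0}^{2t_0}\ell\,dt .
\end{equation}
The levels $t\le2t_0$ lie outside $K$, where $\ln\varphi$ is bounded below. Hence
(\ref{hardy}) implies
\begin{equation}
 \ell(T)\ge-\tfrac12(\Lambda-1)\ln T-C .
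 \label{mean}
\end{equation}

Put $\epsilon=\varphi_0^4$. We have $U\le C/\epsilon^2$ everywhere, so the Harnack
inequality applies to each equation of (\ref{system}) on the ball of radius $2\epsilon$
about $x_0$, with a uniform constant. It gives $\varphi\le C\varphi_0$ on the ball of
radius $\epsilon$. We take $T$ between $C_1/\epsilon$ and $2C_1/\epsilon$, so that the
level surface lies in this ball. Then (\ref{mean}) yields
\begin{equation}
 (3-2\Lambda)\ln\varphi_0\ge-C .
\end{equation}
This is the required bound if $\Lambda<3/2$, that is, if $\kappa^2-26\kappa+9<0$. Since
$0<\kappa<7$ here, the condition is $\kappa>13-4\sqrt{10}$, which is $\alpha>\alpha_*$.

Thus $\Pi$ is a bijection. It commutes with spatial diffeomorphisms. It also preserves
the density of the canonical one-form, since $\pi=0$ implies
\begin{equation}
 \pi^{ij}\delta g_{ij}=\sqrt{\hat g}\,A^{ij}\delta\hat g_{ij}
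\end{equation}
at each point. The set $\mathcal Y$ does not depend on $\alpha$ or $w$, and
$\alpha=w=0$ is GR in the maximal slicing gauge. Therefore, \emph{for
$\alpha_*<\alpha<2$ and any $w\ge0$, every element of $\mathcal Y$ determines exactly one
solution of the constraints, and the reduced phase space of the model is canonically
identified with that of maximally sliced GR}.

We can now compare the Hamiltonians as functions on $\mathcal Y$. Integrating by parts in
two ways, we have $8\int\nabla X\cdot\nabla Y=p\int UY(X-1)=q\int UX(1-Y)$. We average
the last two expressions with weights $(1+s)/2$ and $(1-s)/2$ and use (\ref{energy}).
The result is
\begin{equation}
 \begin{aligned}
 E-\Eadm(\hat g)&=\int\left(\rho F-8\nabla X\cdot\nabla Y\right)\\
 &=\int\left(N\varphi^{-6}\rho-8\nabla\varphi\cdot\nabla(N\varphi)
   -\alpha\varphi^2\frac{|\nabla N|^2}{N}\right).
 \end{aligned}
\end{equation}
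By (\ref{system}) this functional is stationary with respect to $\varphi$ and $N$, and by
(A) the solution depends differentiably on $\alpha$. At fixed $(\hat g,A)$ we therefore
have the exact relation
\begin{equation}
 \frac{\partial E}{\partial\alpha}=-\int d^3x\,\sqrt g\,Na_ia^i\le0 .
 \label{dE}
\end{equation}
For the IR effective action, $w=0$, the Hamiltonian is then at most that of GR when
$\alpha>0$ and at least that of GR when $\alpha<0$. For small data $N-1$ is quadratic in
$A$, so the difference is of fourth order. In particular, the linearized equivalence of
Ref.~\cite{BRS} follows from (\ref{dE}).

\section{Sharpness of the ranges}
\label{sec:sharp}

\subsection{Conformally flat data}
\label{sec:TT}

All our counterexamples have $\Sigma=\mathbb R^3$ and $\hat g_{ij}=\delta_{ij}$. The
Cotton tensor vanishes, so $\rho=|A|^2$ and the examples apply to every $w$.

For $\alpha=2$, take $\pi^{ij}=0$ and $g_{ij}=N^{-2}\delta_{ij}$, where $N$ is any
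positive function equal to one outside a compact set. The equation $LN^{1/2}=0$ is
$R+2a_ia^i=4\nabla^2N/N$, so both (\ref{Hc}) and (\ref{Cc}) vanish. This is an
infinite-dimensional family with the same conformal data and with $E=0$. Hence (A), (B)
and the equality case of (C) fail.

For the other values of $\alpha$ we start from spherically symmetric sources $\rho$, and
we must approximate them by squares of smooth TT tensors. The linearized Cotton operator
$\mathcal K$ is a nonzero homogeneous operator of third order with constant coefficients,
and its image consists of TT tensors \cite{Beig}. It provides a smooth TT tensor $T$
supported in the open unit cube, with $\int T=0$ and $\int|T|^2=1$. Given a spherical
annulus $\Omega$ and a bounded, piecewise continuous $f\ge0$ on it, we define
\begin{equation}
 B_\epsilon[f](x)=\sum_j\sqrt{f(x_j)}\;T\!\left(\frac{x-x_j}{\epsilon}\right),
\end{equation}
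where the sum runs over the cubes of a lattice of side $\epsilon$ that are contained in
$\Omega$. This is a smooth TT tensor with $|B_\epsilon[f]|^2\le C\sup f$. Testing against
continuous functions produces Riemann sums, so as $\epsilon\to0$
\begin{equation}
 B_\epsilon[f]\rightharpoonup0,\qquad |B_\epsilon[f]|^2\rightharpoonup f
 \qquad\text{weakly-$*$ in }L^\infty(\Omega).
 \label{weak}
\end{equation}
The same holds if $f$ is replaced by functions $f_\epsilon$ that converge uniformly to
$f$.

\subsection{Zero modes and negative energy}

Let $\kappa<0$, that is, $\alpha<-14/9$ or $\alpha>2$. In the first case $p<0<q$ and we
look for positive $X$ and $Y$. In the second case $\bar q=-p$, $Y=\bar X$, and the two
equations (\ref{system}) are complex conjugates. We then look for $X$ with
${\rm Re}\,X>0$, which determines positive $\varphi$ and $N$ through the principal
logarithm of (\ref{XY}).

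We concentrate the source on the unit sphere. Let $A_n=B_{\epsilon_n}[8n]$ on the annulus
$1<r<1+1/n$. If $\epsilon_n\to0$ fast enough, the measures $|A_n|^2d^3x$ converge weakly
to $8\,dS$. They give mass at most $Cd^2$ to any ball of radius $d$. Define
\begin{equation}
 G_nf(x)=\frac1{32\pi}\int\frac{f|A_n|^2}{|x-y|}\,d^3y,\qquad
 G_\infty f(x)=\frac1{4\pi}\oint_{|y|=1}\frac{f}{|x-y|}\,dS .
\end{equation}
We work on the closed ball $r\le3$. The bound on the measures makes the kernel uniformly
integrable and gives $\|G_nf\|_{C^{1/2}}\le C\sup|f|$. Thus $G_nf\to G_\infty f$
pointwise for continuous $f$. By the Arzel\`a--Ascoli theorem, the $G_n$ are compact
operators on $C^{1/4}$ and converge in norm to $G_\infty$.

For $t>0$ we consider in $C^{1/4}$ the equations
\begin{equation}
 X=1-qt\,G_n\!\left[\frac{\varphi(0)^8}{\varphi^8}X\right],\qquad
 Y=1+pt\,G_n\!\left[\frac{\varphi(0)^8}{\varphi^8}Y\right].
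 \label{integral}
\end{equation}
For finite $n$, a solution extends harmonically to all of $\mathbb R^3$, keeping the sign
conditions by the maximum principle. It is a smooth solution of (\ref{system}) with
$A=\sqrt m\,A_n$, where $m=t\varphi(0)^8$.

For $n=\infty$ there is a solution that is constant for $r\le1$ and harmonic for $r>1$.
Its interior values are $X=(1+qt)^{-1}$ and $Y=(1-pt)^{-1}$, and it satisfies the sign
conditions for all $t>0$. It has $m(t)=t(1+qt)^{p-1}(1-pt)^{-1-q}$. From this and
(\ref{energy}) we find
\begin{equation}
 \frac{d\ln m}{dt}=\frac{P(t)}{t(1+6t-\kappa t^2)},\qquad
 E=\frac{32\pi t\,(1+\kappa t)}{1+6t-\kappa t^2},\qquad
 P(t)\equiv1+2\kappa t+7\kappa t^2 .
 \label{shell}
\end{equation}
Since $\kappa<0$, $P$ has exactly one positive root $t_c$, at which $m$ has a strict
maximum. Moreover, $E<0$ for $t>1/|\kappa|$.

To pass to finite $n$ we linearize (\ref{integral}) at this solution. The linearization is
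the identity plus a compact operator. An element of its kernel is determined by its values
on the sphere, where $G_\infty$ multiplies harmonics of degree $l$ by $1/(2l+1)$. For
$l=0$ the variation of $\varphi(0)/\varphi$ vanishes, and we get $(1+qt)u=(1-pt)v=0$. For
$l\ge1$ we get
\begin{equation}
 (2l+1+\kappa t)\,u=q(1+q)t\,v,\qquad(2l+1+\kappa t)\,v=p(p-1)t\,u ,
\end{equation}
whose determinant is $(2l+1)^2P\big(t/(2l+1)\big)$. The linearization is therefore
invertible unless $t=3t_c,5t_c,\ldots$ On any compact interval that avoids these values,
the implicit function theorem gives, for large $n$, a smooth curve of solutions of
(\ref{integral}). The corresponding functions $m_n(t)$ and $E_n(t)$ converge uniformly to
those of the shell.

We first take an interval around $t_c$. For large $n$, $m_n$ has an interior maximum, so
it takes some value at two different values of $t$. The two solutions have the same $A$ but
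different $\varphi(0)^8=m_n/t$, and (B) fails. At the maximum $dm_n/dt=0$, so the
$t$-derivative of the solution is a decaying solution of the homogeneous equations
(\ref{multipliers}). It is not zero, because there $d\varphi(0)^8/dt=-m_n/t^2$. Hence (A)
fails.

Next we take an admissible $t>1/|\kappa|$, which gives $E_n<0$ for large $n$. The dilation
$A(x)\to d^{-1}A(x/d)$, $X(x)\to X(x/d)$, $Y(x)\to Y(x/d)$ preserves (\ref{system}) and
multiplies $E$ by $d$. We conclude that \emph{for $\alpha<-14/9$ and for $\alpha>2$ each of
(A), (B) and (C) fails for smooth vacuum data on $\mathbb R^3$, and the energy is unbounded
from below}.

\subsection{Free data that admit no solution}

It remains to show that $\Pi$ is not onto for $-14/9\le\alpha\le\alpha_*$. At
$\alpha=-14/9$ we have $p=0$, and (\ref{system}) gives $Y=1$ and $8\Delta X=6|A|^2$. For a
large multiple of any nonzero $A$, the function $X$ is not positive.

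Now let $0<\kappa\le13-4\sqrt{10}$, so that $0<p<1$ and $\Lambda\ge3/2$. We shall construct
a smooth $A$ for which (\ref{system}) has a solution that is singular at one point. The
identity (\ref{monotone}) will then exclude regular solutions.

\paragraph{A singular radial solution.}
The functions $X=r^k$ and $Y=r^{-b}$ solve (\ref{system}) with $U=8c/r^2$ if
\begin{equation}
 k(k+1)=qc,\qquad b(1-b)=pc .
 \label{kb}
\end{equation}
For $0<c<1/4p$ we take the roots $k>0$ and $0<b<1/2$. The source is
$\rho=8c\,r^{S(c)-2}$, where $S(c)=(1-p)k-(1+q)b$. With
$d=\frac12\sqrt{\kappa/(\kappa+1)}$, consider
\[
 k=\frac{d(1-p)}{p}-\frac12,\qquad b=\frac12-\frac{d(1+q)}{q}.
\]
By (\ref{CS}) these values satisfy $pk(k+1)=qb(1-b)$, and $b>0$ because $\kappa<3$. They
therefore solve (\ref{kb}) for an admissible $c$, and they give $S=4(\Lambda-1)\ge2$. Since
$S\to0$ as $c\to0$, there is a smallest $c_0$ with $S(c_0)=2$. We call its exponents $k_0$
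and $b_0$, and note that $k_0>2$. Its source is the constant $\rho_0=8c_0$. By the
minimality of $c_0$,
\begin{equation}
 S'(c_0)=\frac{(1-p)q}{\nu_1}-\frac{(1+q)p}{\nu_2}\ge0,\qquad
 \nu_1\equiv2k_0+1>\nu_2\equiv1-2b_0>0 .
 \label{slope}
\end{equation}

We keep this solution for $r\le1$ and continue it outwards by prescribing $U=8c(t)/r^2$,
where now $t=\ln r$. We take $c=(1+\gamma)c_0$ for $0<t<1$, $c=c_0$ for $1<t<t_1$, and $c=0$
for $t>t_1$, with $\gamma>0$ small. The logarithmic derivatives $k=\partial_t\ln X$ and
$b=-\partial_t\ln Y$ obey
\begin{equation}
 \partial_tk=qc-k(k+1),\qquad\partial_tb=pc-b(1-b).
\end{equation}
For $c=c_0$ the values $k_0$ and $b_0$ are attracting, with rates $\nu_1$ and $\nu_2$. On
$0\le t\le t_1$ the solutions thus agree with their linear approximations in $\gamma$ up to
$O(\gamma^2e^{-\nu_2t/2})$. Integrating $\partial_t\ln\varphi^8=(1-p)k-(1+q)b$, we find that
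the source $\rho=U\varphi^8$ satisfies, uniformly in $t_1$,
\begin{align}
 \ln\frac{\rho}{\rho_0}&=\ln\frac{c}{c_0}
   +\gamma c_0\int_0^{\min(t,1)}I(t-t')\,dt'+O(\gamma^2),\\
 I(t)&\equiv\frac{(1-p)q}{\nu_1}\left(1-e^{-\nu_1t}\right)
   -\frac{(1+q)p}{\nu_2}\left(1-e^{-\nu_2t}\right).
\end{align}
By (\ref{slope}), $I\ge0$. Hence $\rho\ge\rho_0(1+\gamma-C\gamma^2)$ for $0<t<1$, and
$\rho\ge\rho_0(1-C\gamma^2)$ for $1<t<t_1$.

Choose a symmetric tensor $Z$ whose components are homogeneous cubic polynomials and such
that the constant tensor $\mathcal KZ$ has $|\mathcal KZ|^2=\rho_0$. For a cutoff
$\chi(t)\ge0$, the TT tensor $A_0=\mathcal K(\chi Z)$ satisfies
\[
 |A_0|\le\sqrt{\rho_0}\,\big(\chi+C(|\chi'|+|\chi''|+|\chi'''|)\big).
\]
We let $\chi=1$ for $t\le0$ and let it decrease to $1-c'\gamma$ on $[0,1]$. For a small
constant $c'$ independent of $\gamma$, we have $|A_0|^2\le\rho_0(1+\gamma/2)$ there. For
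$t\ge1$ we let $\chi$ decrease to zero so slowly that $|A_0|^2\le\rho_0(1-c'\gamma)$, and we
take $t_1$ beyond its support. For small $\gamma$, the function $\rho-|A_0|^2$ is then bounded
below by a positive constant on $\Omega=\{0<t<t_1\}$, and it vanishes outside $\bar\Omega$.

For $t>t_1$ the functions $X$ and $Y$ are harmonic. Their limits at infinity are positive,
because $k(t_1)>0$ and $0<b(t_1)<1$. We divide $X$ and $Y$ by these limits. This multiplies
$\rho$ by a constant, and we rescale $A_0$ accordingly.

\paragraph{Replacing the source by the square of a TT tensor.}
The pair $(Xe^u,Ye^v)$ solves (\ref{system}) on $r>0$ with source $\rho+j$ if
\begin{equation}
 \begin{aligned}
 \mathcal M(u,v)&=Q(u,v)+(q,-p)\,\varphi^{-8}e^{-2\mu}j,\\
 Q(u,v)&\equiv-8\left(|\nabla u|^2,|\nabla v|^2\right)
   +(q,-p)\,U\left(e^{-2\mu}-1+2\mu\right),
 \end{aligned}
 \label{perturbed}
\end{equation}
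with $\mu$ as in (\ref{uv}). Let $\omega=\min(r^\delta,r^{-\tau})$ with $\delta>0$. Let $W^n$
be the space of pairs $f$ such that $\omega^{-1}r^i\nabla^if\in L^4(d^3x/r^3)$ for $i\le n$.

On the cylinder with coordinate $t$, the elliptic operator $r^2\mathcal M$ is translation
invariant for $t<0$ and approaches $8r^2\Delta$ exponentially as $t\to\infty$. Such an operator
is Fredholm in exponentially weighted Sobolev spaces, provided that the weight at each end
avoids the discrete set of real parts of the indicial roots \cite{LM}. The jumps of $U$
contribute only a compact perturbation, and the roots at infinity are integers. We may
therefore fix $\delta$ so that $r^2\mathcal M:W^2\to W^0$ is Fredholm.

We claim that the sources $(q,-p)\varphi^{-8}h$, with $h\in C_c^\infty(\Omega)$, span the
cokernel. Otherwise some nonzero pair $(X\eta,Y\xi)$ in the dual space is orthogonal to the
range of $\mathcal M$ and to all these sources. The first condition says that $(\xi,\eta)$
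makes the right sides of (\ref{Mxi}) vanish on $r>0$. The second says that
$qX\eta=pY\xi$ on $\Omega$.

Each spherical harmonic component of $(\xi,\eta)$ is then a $C^1$ solution of a linear system of
ordinary differential equations. For $t>t_1$ it has the form $(c_1,c_2)r^{-l-1}$, since the dual
weight excludes $r^l$. Thus $qc_2X-pc_1Y$ vanishes at $t_1$ together with its derivative. The
Wronskian of $X$ and $Y$ at that point is proportional to $k+b>0$, so $c_1=c_2=0$. Then
$\xi=\eta=0$ everywhere, which proves the claim.

It follows that there is a finite-dimensional space $\mathcal E\subset C_c^\infty(\Omega)$ such
that
\[
 (u,v,h)\mapsto\mathcal M(u,v)-(q,-p)\varphi^{-8}h
\]
has a bounded right inverse $\mathcal S:r^{-2}W^0\to W^2\times\mathcal E$. For small
$h\in\mathcal E$ we put
\begin{equation}
 A_\epsilon(h)=A_0+B_\epsilon\big[\rho-|A_0|^2+h\big],\qquad
 j_\epsilon(h)=|A_\epsilon(h)|^2-\rho .
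\end{equation}
The tensor $A_\epsilon(h)$ is smooth, TT and of compact support. The function $j_\epsilon(h)$ is
supported in $\bar\Omega$, is uniformly bounded, depends continuously on $h$, and converges weakly
to $h$ by (\ref{weak}). Equation (\ref{perturbed}) holds with $j=j_\epsilon(h)$ at any fixed point
of
\begin{equation}
 (u,v,h)\mapsto\mathcal S\Big[Q(u,v)+(q,-p)\varphi^{-8}
 \big\{h\,(e^{-2\mu}-1)+(j_\epsilon(h)-h)\,e^{-2\mu}\big\}\Big].
 \label{fixed}
\end{equation}

Let $\mathcal B$ be the space of $C^1$ pairs on $r>0$ with norm
$\sup\omega^{-3/4}(|f|+r|\nabla f|)$. The embedding $W^2\subset\mathcal B$ is compact. On the ball
of small radius $d$ in $\mathcal B\times\mathcal E$ we have $|r^2Q|\le Cd^2\omega^{3/2}$, and
$\omega^{3/2}$ has finite $W^0$ norm. Hence the map (\ref{fixed}) is continuous and compact on this
ball, and its first two terms are $O(d^2)$.

The last term tends to zero uniformly on the ball as $\epsilon\to0$. Indeed, any sequence in the
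ball has a subsequence along which $h$ and $\mu$ converge uniformly on $\bar\Omega$. Along it
$(j_\epsilon(h)-h)e^{-2\mu}$ tends weakly to zero, and $\mathcal S$ is compact as a map into
$\mathcal B\times\mathcal E$. Taking first $d$ and then $\epsilon$ small, we see that (\ref{fixed})
maps the ball into itself. Schauder's theorem provides a fixed point.

\paragraph{Absence of regular solutions.}
We have obtained a smooth TT tensor $A$ of compact support, constant and nonzero for $r<1$, and a
solution of (\ref{system}) on $r>0$ with source $|A|^2$ that tends to $(1,1)$ at infinity. Near the
origin this solution and its first derivatives behave like constant multiples of $r^{k_0}$,
$r^{-b_0}$ and their derivatives.

Suppose that there is also a regular positive solution for this $A$, and let $(\xi,\eta)$ be the
difference of the two. We integrate (\ref{monotone}) over $r>r_0$. The boundary term at $r_0$ is
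$O(r_0^{1-b_0})$ and vanishes as $r_0\to0$. The integrand is nonnegative, so $\eta=0$ wherever
$A\ne0$. This is impossible, since $\eta$ is unbounded near the origin. Therefore, \emph{for
$-14/9\le\alpha\le\alpha_*$ there are smooth maximal initial data of GR on $\mathbb R^3$ whose free
data admit no solution of the constraints of the model}.

\section{Conclusions}

We have determined the couplings for which the Hamiltonian formulation of the model (\ref{model}) at
$\lambda=1/3$ is consistent for all asymptotically flat data. The multipliers are always uniquely
determined, the constraints have at most one solution for given free data, and the energy is positive
definite, precisely when $-14/9\le\alpha<2$. In particular, the ellipticity condition $\alpha<2$ does
not suffice. For $\alpha_*<\alpha<2$, an interval that contains the value of GR in its interior, the
reduced phase space is that of maximally sliced GR, and the Hamiltonian depends on $\alpha$ according
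to (\ref{dE}). For $-14/9\le\alpha\le\alpha_*$ the reduced phase space on $\mathbb R^3$ is a proper
subset of that of GR.

None of these thresholds depends on the coupling $w\ge0$. They apply in particular to the IR effective
action, which is common to all the potentials considered in Ref.~\cite{BRS}. Higher-order terms that
are not conformally covariant raise the order of the system (\ref{system}), and our proofs do not
cover them. Our results concern the constraints, the Dirac algorithm and the Hamiltonian; we have not
addressed the existence of the time evolution. For the quantum theory, in which the Dirac matrix enters
the measure of the path integral \cite{BRquant}, they show that in the range (\ref{window}) the
operator that fixes the multipliers has no zero modes on any smooth constrained configuration.

\end{document}
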